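\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\odd}{\square_q^{\rm odd}}
\newcommand{\ev}{\operatorname{ev}}

\title{The $\square_q$-Modules Induced from Finite-Dimensional Modules\\ for the Positive Part of $U_q(\widehat{\mathfrak{sl}}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algebra $\square_q$ has four generators $\{x_i\}_{i\in\Z_4}$, subject to $q$-Weyl and $q$-Serre relations. Post and Terwilliger proved that if $q$ is not a root of unity, then only one $\square_q$-module is generated by a nonzero vector killed by $x_1$ and $x_3$, and this module is irreducible. We replace the vector by any finite-dimensional irreducible module $W$ for the subalgebra generated by $x_1,x_3$, and we determine over every field exactly when the conclusion holds. For absolutely irreducible $W$, it fails if and only if $q$ is a root of unity, or $x_1$ is invertible on $W$ and has the same characteristic polynomial as $q^{2j}x_3$ for some integer $j$. For an algebraically closed field and $q$ not a root of unity, we describe all the modules generated by $W$ in terms of one Verma module, and we classify the irreducible $\square_q$-modules on which the above subalgebra acts locally finitely.
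\end{abstract}

\section{Introduction}\label{s:intro}

Let $\F$ denote a field, and fix a nonzero $q\in\F$ with $q^2\ne1$. For elements $x,y$ of an algebra write
\[
S(x,y)=x^3y-[3]_qx^2yx+[3]_qxyx^2-yx^3,\qquad [3]_q=q^2+1+q^{-2}.
\]
In his study of the $q$-Onsager algebra, Terwilliger \cite{T1} introduced the algebra $\square_q$. It has generators $x_i$, indexed by $\Z_4=\Z/4\Z$, and relations
\begin{equation}\label{eq:def}
\frac{qx_ix_{i+1}-q^{-1}x_{i+1}x_i}{q-q^{-1}}=1,\qquad S(x_i,x_{i+2})=0.
\end{equation}
These are the $q$-Weyl and $q$-Serre relations. Let $\square_q^{\rm even}$ and $\odd$ denote the subalgebras generated by $x_0,x_2$ and by $x_1,x_3$. By \cite[Proposition~5.5]{T1}, each is a copy of the positive part $U^+$ of $U_q(\widehat{\mathfrak{sl}}_2)$, and multiplication is a linear bijection $\square_q^{\rm even}\otimes\odd\to\square_q$.

Two kinds of irreducible $\square_q$-modules have been classified. Yang \cite{Y1} treated the finite-dimensional ones, for $\F$ algebraically closed of characteristic $0$ and $q$ not a root of unity. This builds on the work of Ito and Terwilliger \cite{IT2} on the $U^+$-modules that come from tridiagonal pairs. Post and Terwilliger \cite{PT} treated the NIL modules, which are those generated by a nonzero vector killed by $x_1$ and $x_3$. Their main theorem states that if $q$ is not a root of unity, then all NIL modules are isomorphic, irreducible, and infinite-dimensional.

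A module of either kind is generated by a finite-dimensional irreducible $\odd$-submodule. Our topic is the class of all $\square_q$-modules with this property. We find the exact range in which the theorem of Post and Terwilliger remains true, and we describe what happens outside that range.

In order to state our results we need some terms. An \emph{odd module} is a $\odd$-module. Let $W$ denote a finite-dimensional irreducible odd module. We say that a $\square_q$-module is \emph{generated by $W$} whenever it is generated by an odd submodule isomorphic to $W$. These modules are the nonzero quotients of the infinite-dimensional module
\[
M(W)=\square_q\otimes_{\odd}W.
\]
We call $W$ \emph{resonant} whenever $x_1,x_3$ are invertible on $W$, and there exists $j\in\Z$ such that $x_1$ and $q^{2j}x_3$ have the same characteristic polynomial on $W$. If $q$ is not a root of unity then $j$ is unique, as one sees from the determinants. We call it the \emph{index} of $W$.

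\begin{Theorem}\label{thm:main}
Let $\F$ be any field, and let $W$ denote a finite-dimensional absolutely irreducible odd module. Then the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] all $\square_q$-modules generated by $W$ are isomorphic;
\item[\rm(ii)] $M(W)$ is irreducible;
\item[\rm(iii)] $q$ is not a root of unity and $W$ is not resonant.
\end{enumerate}
\end{Theorem}

Proposition~\ref{prop:field} reduces the case of any finite-dimensional irreducible $W$ to this theorem. For $W$ of dimension one the theorem reads as follows, and the result of \cite{PT} is the case $a=b=0$.

\begin{Corollary}
Assume that $q$ is not a root of unity, and pick $a,b\in\F$. The $\square_q$-modules generated by a nonzero vector $\xi$ with $x_1\xi=a\xi$ and $x_3\xi=b\xi$ are all isomorphic if and only if $ab=0$ or $a/b\notin q^{2\Z}$. In this case they are irreducible and infinite-dimensional.
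\end{Corollary}

Our next result places the modules of \cite{Y1} and \cite{PT} in one classification.

\begin{Theorem}\label{thm:class}
Assume that $\F$ is algebraically closed and $q$ is not a root of unity. For each finite-dimensional irreducible odd module $W$, the module $M(W)$ has a unique irreducible quotient $L(W)$, and $W$ is the only irreducible odd submodule of $L(W)$. The map $W\mapsto L(W)$ gives a bijection between the isomorphism classes of
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] finite-dimensional irreducible odd modules;
\item[\rm(ii)] irreducible $\square_q$-modules that contain a nonzero finite-dimensional odd submodule.
\end{enumerate}
The module $L(W)$ is finite-dimensional if and only if $W$ is resonant with index $0$, and then $L(W)=W$.
\end{Theorem}

For $0\ne\theta\in\F$, let $\Delta(\theta)$ denote the Verma module for the quantum loop algebra of $\mathfrak{sl}_2$ with highest weight $\theta$; see Section~\ref{s:verma}. In the resonant case the submodule lattice of $M(W)$ depends only on the index.

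\begin{Theorem}\label{thm:res}
Assume that $\F$ is algebraically closed and $q$ is not a root of unity. Let $W$ denote a finite-dimensional irreducible odd module that is resonant with index $j$. Then the submodule lattices of $M(W)$ and $\Delta(q^j)$ are isomorphic. Distinct submodules of $M(W)$ give nonisomorphic quotients.
\end{Theorem}

We acknowledge the following sources. For affine Lie algebras, Guo and Zhao \cite{GZ} obtained a classification that resembles Theorem~\ref{thm:class}. Extending a result of Chari and Pressley \cite{CP}, they also found the submodules of a highest weight module tensored with an evaluation module. Their proof uses elements that act on only one tensor factor; Section~\ref{s:tensor} supplies a different argument. For $ab\ne0$, the condition $a/b\in q^{2\Z}$ turns out to be the level zero case of the Kac--Kazhdan criterion \cite{KK}, whose quantum form is in \cite{J}. We do not use that criterion. Our proof covers every characteristic, and also the case $ab=0$, in which no Verma module is available. We do use the theorem of \cite{PT}, the relations of Damiani \cite{D}, and a theorem of Benkart and Terwilliger \cite{BT}.

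Here is an outline. Sections~\ref{s:prelim} and~\ref{s:induced} concern $U^+$ and $M(W)$, and Section~\ref{s:one} treats $\dim W=1$. Sections~\ref{s:loop}--\ref{s:tensor} bring in the quantum loop algebra and study certain tensor products. In Section~\ref{s:factor} we show that a reducible $M(W)$ must be such a tensor product. Theorems~\ref{thm:class} and~\ref{thm:res} are proved in Section~\ref{s:class}, and Theorem~\ref{thm:main} in Section~\ref{s:field}.

\section{Preliminaries}\label{s:prelim}

In Sections~\ref{s:prelim}--\ref{s:class} we assume that $q$ is not a root of unity. Put $Q=1-q^2$ and $\N=\{0,1,2,\ldots\}$.

The algebra $U^+$ has generators $A,B$ and relations $S(A,B)=S(B,A)=0$. A word with $r$ letters $A$ and $s$ letters $B$ has \emph{degree} $r+s$ and \emph{weight} $r-s$, and $U^+$ is graded by both. Let $K$ denote the automorphism that multiplies the elements of weight $m$ by $q^{2m}$. Following \cite[Section~7]{PT}, we use the linear maps on $U^+$ that act on a word $u$ by
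\begin{align*}
A^*_\ell u&=\sum_{u=u'Au''}K(u')u'',& A^*_ru&=\sum_{u=u'Au''}u'K(u''),\\
B^*_\ell u&=\sum_{u=u'Bu''}K^{-1}(u')u'',& B^*_ru&=\sum_{u=u'Bu''}u'K^{-1}(u'').
\end{align*}
There is a nondegenerate symmetric bilinear form $(\,|\,)$ on $U^+$ such that $(1|1)=1$, words of different degree or weight are orthogonal, and
\begin{equation}\label{eq:form}
(C^*_\ell v\,|\,u)=(v\,|\,Cu),\qquad (C^*_rv\,|\,u)=(v\,|\,uC),\qquad C\in\{A,B\}.
\end{equation}
In the notation of \cite{PT} this form is $(\theta(v),u)$; see Corollary~6.4 and Lemma~7.8 there. Its nondegeneracy is Rosso's theorem that $U^+$ embeds in the $q$-shuffle algebra \cite[Theorem~15]{R}.

We recall Damiani's \emph{root vectors}. Put $X_0=A$, $Y_0=B$, and for $n\ge1$,
\begin{equation}\label{eq:roots}
Z_n=q^{-2}Y_{n-1}A-AY_{n-1},\qquad X_n=\frac{[Z_1,X_{n-1}]}{q+q^{-1}},\qquad Y_n=\frac{[Y_{n-1},Z_1]}{q+q^{-1}}.
\end{equation}
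The weights of $X_n,Y_n,Z_n$ are $1,-1,0$. The following facts are from \cite{D}; see also \cite[Sections~1--3]{T2}. The suitably ordered monomials in the root vectors form a basis of $U^+$. There is an antiautomorphism that swaps $X_n,Y_n$ and fixes $Z_n$. Moreover:
\begin{enumerate}\itemsep=0pt
\item[(D1)] $Z_iZ_j=Z_jZ_i$ and $Y_iX_j-q^2X_jY_i=q^2Z_{i+j+1}$;
\item[(D2)] $Z_iX_j-X_jZ_i$ is a linear combination of $X_{i+j}$ and the $X_{j+h}Z_{i-h}$ with $0<h<i$;
\item[(D3)] for $i>j$, $X_iX_j-q^{-2}X_jX_i$ is a linear combination of the $X_{j+h}X_{i-h}$ with $0<h<i-j$.
\end{enumerate}

Give $X_n,Y_n$ the \emph{size} $(1,0,n^2)$ and give $Z_n$ the size $(0,n,0)$. The size of a product of root vectors is the sum of the sizes of its factors. We order sizes lexicographically; this is a well-ordering. By (D1)--(D3) and their images under the antiautomorphism,
\begin{equation}\label{eq:perm}
\text{\em permuting the factors multiplies a product by a power of $q^2$, modulo smaller products.}
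\end{equation}

\begin{Lemma}\label{lem:min}
Let $\sigma$ denote a nonzero linear functional on $U^+$. There is a product $g$ of root vectors such that $\sigma(g)\ne0$, and each permutation of the factors multiplies $\sigma(g)$ by an element of $q^{2\Z}$.
\end{Lemma}
\begin{proof}
Take $g$ of least size with $\sigma(g)\ne0$, and use \eqref{eq:perm}.
\end{proof}

\section{The induced module $M(W)$}\label{s:induced}

Identify $U^+$ with $\square_q^{\rm even}$ through $A=x_0$, $B=x_2$. For an odd module $W$ we then have $M(W)=U^+\otimes W$, and we identify $W$ with $1\otimes W$. The generators $x_0,x_2$ act by left multiplication. The $q$-Weyl relations give
\begin{equation}\label{eq:act}
\begin{aligned}
x_1(v\otimes w)&=Q(A^*_\ell-B^*_rK)v\otimes w+Kv\otimes x_1w,\\
x_3(v\otimes w)&=Q(B^*_\ell-A^*_rK^{-1})v\otimes w+K^{-1}v\otimes x_3w;
\end{aligned}
\end{equation}
see \cite[Lemma~15.2]{PT}. The automorphism $x_i\mapsto x_{i+2}$ of $\square_q$ preserves $\odd$. It allows us to \emph{exchange} $x_1,x_3$, provided that we exchange $A,B$ at the same time.

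For $m\in\Z$, let $W^{(m)}$ denote the odd module obtained from $W$ by replacing the actions of $x_1,x_3$ with those of $q^{2m}x_1,q^{-2m}x_3$.

\begin{Lemma}\label{lem:factors}
Let $W$ be finite-dimensional and irreducible. Each quotient of $M(W)$ is an increasing union of finite-dimensional odd submodules whose composition factors have the form $W^{(m)}$. In particular, each of its nonzero odd submodules contains a copy of some $W^{(m)}$.
\end{Lemma}
\begin{proof}
By \eqref{eq:act} the elements of degree at most $n$ form an odd submodule of $M(W)$, and the successive quotients are direct sums of modules $W^{(m)}$.
\end{proof}

Let $\Phi\colon W'\to M(W)$ denote a nonzero homomorphism of odd modules, with $W'$ finite-dimensional. For $u\in U^+$ let $\Phi_u\colon W'\to W$ denote $\Phi$ followed by the map $v\otimes w\mapsto(v|u)w$. The \emph{degree} of $\Phi$ is the largest degree of a word $u$ with $\Phi_u\ne0$. Since the form is nondegenerate, the degree is $0$ if and only if $\Phi(W')\subseteq W$.

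\begin{Lemma}\label{lem:coef}
For $u\in U^+$ of weight $j$,
\begin{align}
\Phi_ux_1-q^{2j}x_1\Phi_u&=Q\big(\Phi_{Au}-q^{2j-2}\Phi_{uB}\big),\label{eq:c1}\\
\Phi_ux_3-q^{-2j}x_3\Phi_u&=Q\big(\Phi_{Bu}-q^{-2j-2}\Phi_{uA}\big).\label{eq:c3}
\end{align}
\end{Lemma}
\begin{proof}
Pair the equations $\Phi x_i=x_i\Phi$ with $u$, using \eqref{eq:form} and \eqref{eq:act}.
\end{proof}

\section{The modules $M(a,b)$}\label{s:one}

For $a,b\in\F$ let $\F_{a,b}$ denote the one-dimensional odd module on which $x_1=a$ and $x_3=b$. Write $M(a,b)=M(\F_{a,b})$, and identify this vector space with $U^+$. The NIL module is $M(0,0)$. By \cite[Theorem~15.10]{PT},
\begin{equation}\label{eq:nil}
\text{\em the vectors of $M(0,0)$ killed by $x_1$ and $x_3$ are the scalars.}
\end{equation}
The next proof moves letters from one end of a word to the other, an idea that appears in \cite[Section~12]{PT}.

\begin{Proposition}\label{prop:one}
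Assume that $ab=0$ or $a/b\notin q^{2\Z}$. Then every common eigenvector of $x_1,x_3$ in $M(a,b)$ is a scalar.
\end{Proposition}
\begin{proof}
Suppose that $v$ is a common eigenvector, with eigenvalues $a',b'$, whose highest component has degree $n\ge1$. Put $\tau(u)=(v|u)$. By Lemma~\ref{lem:coef}, for $u$ of weight $j$,
\begin{equation}\label{eq:tau}
\begin{aligned}
(a'-aq^{2j})\tau(u)&=Q\big(\tau(Au)-q^{2j-2}\tau(uB)\big),\\
(b'-bq^{-2j})\tau(u)&=Q\big(\tau(Bu)-q^{-2j-2}\tau(uA)\big).
\end{aligned}
\end{equation}
Pick a word of degree $n$ on which $\tau$ is nonzero, and let $m$ denote its weight. Then \eqref{eq:tau} gives $a'=aq^{2m}$ and $b'=bq^{-2m}$.

First assume that $(a',b')=(a,b)$. Subtracting a scalar from $v$, we may assume that its lowest nonzero component $v_d$ has degree $d\ge1$. Consider the equations $x_1v=av$ and $x_3v=bv$ in degree $d-1$. By \eqref{eq:act} they say that $x_1,x_3$ kill $v_d$ in $M(0,0)$. This contradicts \eqref{eq:nil}.

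Therefore $m\ne0$ and $(a,b)\ne(0,0)$. Exchanging $x_1,x_3$ if necessary, we may assume that $a\ne0$. Since $a'$ then determines $m$, the functional $\tau$ vanishes on the words of degree $n$ and weight other than $m$. So for a word $u$ of degree $n-1$, the equations \eqref{eq:tau} give
\begin{equation}\label{eq:next}
\begin{aligned}
\tau(Au)&=-aq^{2m-2}\tau(u),&\quad\tau(uA)&=-b\,\tau(u)&&\quad\text{if $u$ has weight $m-1$},\\
\tau(Bu)&=-bq^{-2m-2}\tau(u),&\quad\tau(uB)&=-a\,\tau(u)&&\quad\text{if $u$ has weight $m+1$}.
\end{aligned}
\end{equation}
Let $\sigma$ denote the functional that agrees with $\tau$ in degree $n$ and vanishes in the other degrees. Put $t=b/a$. By \eqref{eq:next}, for all $u\in U^+$,
\begin{equation}\label{eq:cyc}
\sigma(uA)=tq^{2-2m}\sigma(Au),\qquad \sigma(Bu)=tq^{-2-2m}\sigma(uB).
\end{equation}

We claim that $\sigma(uZ_1)=q^4\sigma(Z_1u)$ for all $u$. It suffices to prove this with $Z_1$ replaced by each of $AB$ and $BA$. If $t\ne0$, apply the two equations \eqref{eq:cyc} in turn. Now assume that $t=0$. Then $\sigma(uBA)=0=\sigma(BAu)$. For $AB$ we may assume that $u$ is a word of degree $n-2$ and weight $m$. Since $b=b'=0$, we have $\tau(Bu)=q^{-2m-2}\tau(uA)$ by \eqref{eq:tau}. So by \eqref{eq:next},
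\[
\tau(ABu)=-aq^{2m-2}\tau(Bu)=-aq^{-4}\tau(uA)=q^{-4}\tau(uAB).
\]
This proves the claim. From the claim, \eqref{eq:roots}, \eqref{eq:cyc} and induction on $i$,
\begin{equation}\label{eq:cyc2}
\sigma(uX_i)=tq^{2-2m+4i}\sigma(X_iu),\qquad \sigma(Y_iu)=tq^{-2-2m-4i}\sigma(uY_i).
\end{equation}

Choose $g$ as in Lemma~\ref{lem:min}. Its weight is $m\ne0$, so it has a factor $G$ equal to some $X_i$ or $Y_i$. Let $u$ denote the product of the other factors. Then $\sigma(uG)$ and $\sigma(Gu)$ are nonzero, and their ratio lies in $q^{2\Z}$. Now \eqref{eq:cyc2} gives $t\in q^{2\Z}$, contrary to our assumption.
\end{proof}

\section{The quantum loop algebra}\label{s:loop}

In Sections~\ref{s:loop}--\ref{s:class} we assume that $\F$ is algebraically closed. The quantum loop algebra $\cL$ has generators $e_i,f_i,k_i$ $(i=0,1)$ and relations
\[
k_0k_1=k_1k_0=1,\quad k_ie_i=q^2e_ik_i,\quad k_if_i=q^{-2}f_ik_i,\quad [e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}},
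\]
together with $S(e_i,e_j)=S(f_i,f_j)=0$ for $i\ne j$. It is a Hopf algebra with comultiplication
\[
k_i\mapsto k_i\otimes k_i,\qquad e_i\mapsto e_i\otimes k_i+1\otimes e_i,\qquad f_i\mapsto f_i\otimes1+k_i^{-1}\otimes f_i.
\]
The elements $k_0f_0,k_1f_1$ also satisfy the $q$-Serre relations, since moving the $k_i$ to the left produces the same factor in each of the four terms. Let $\cB$ denote the algebra defined by the generators $e_i,k_i$ and those relations that do not involve $f_0,f_1$.

Let $V$ denote a finite-dimensional irreducible $\cL$-module. The eigenspaces of $k_1$ that belong to one coset of $q^{2\Z}$ span a submodule. Hence $k_1$ is diagonalizable on $V$, with eigenvalues in one such coset. By the representation theory of $U_q(\mathfrak{sl}_2)$, the maps $k_0,k_1$ have the same characteristic polynomial on $V$.

\begin{Lemma}[{\cite[Theorems~1.16 and~1.17]{BT}}]\label{lem:BT}
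The following hold.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] A finite-dimensional irreducible $\cL$-module is irreducible as a $\cB$-module.
\item[\rm(ii)] The action of $\cB$ on a finite-dimensional irreducible $\cB$-module extends to $\cL$, after $k_0,k_1$ are multiplied by suitable reciprocal scalars.
\end{enumerate}
\end{Lemma}

The formulas in the next lemma come from the equitable presentation of $\cL$; see \cite{IT1} and \cite[Section~3]{Y1}.

\begin{Lemma}\label{lem:tens}
Let $N$ denote a $\square_q$-module and $V$ an $\cL$-module. Put $\nu=-q(q-q^{-1})^2$. Then $N\otimes V$ is a $\square_q$-module on which
\begin{equation}\label{eq:tens}
\begin{aligned}
x_0&\mapsto x_0\otimes k_0+1\otimes\nu k_0f_0,&\qquad x_1&\mapsto x_1\otimes k_1+1\otimes e_1,\\
x_2&\mapsto x_2\otimes k_1+1\otimes\nu k_1f_1,& x_3&\mapsto x_3\otimes k_0+1\otimes e_0.
\end{aligned}
\end{equation}
\end{Lemma}
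\begin{proof}
Write the image of $x_i$ as $\hat x_i=x_i\otimes h_i+1\otimes n_i$. The relations of $\cL$ give
\[
h_in_{i+1}=q^{-2}n_{i+1}h_i,\qquad h_{i+1}n_i=q^2n_ih_{i+1},\qquad \frac{qn_in_{i+1}-q^{-1}n_{i+1}n_i}{q-q^{-1}}=1-h_ih_{i+1}.
\]
The $q$-Weyl relations follow. Next, $h_{i+2}=h_i^{-1}$, $h_in_i=pn_ih_i$ and $h_in_{i+2}=p^{-1}n_{i+2}h_i$, where $p=q^{\pm2}$. These three facts alone imply
\begin{equation}\label{eq:serre}
S(\hat x_i,\hat x_{i+2})=S(x_i,x_{i+2})\otimes h_i^2+1\otimes S(n_i,n_{i+2}).
\end{equation}
Indeed $S(x,y)$ is obtained from $y$ by applying the commuting maps $z\mapsto xz-p^jzx$ for $j=1,0,-1$. Apply them in this order to the first summand of $\hat x_{i+2}$, and in the opposite order to the second. At each step the mixed terms cancel. The $q$-Serre relations follow from \eqref{eq:serre}.
\end{proof}

The formulas for $x_1,x_3$ also define an odd module $N\otimes V$ when $N$ is an odd module and $V$ is a $\cB$-module, and we have $(N\otimes V)\otimes V'=N\otimes(V\otimes V')$. We write $V_{a,b}=\F_{a,b}\otimes V$. This is the vector space $V$ with
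\[
x_1=ak_1+e_1,\qquad x_3=bk_0+e_0.
\]
Conjugation by $k_1^m$ shows that
\begin{equation}\label{eq:twist}
(V_{a,b})^{(m)}\cong V_{aq^{2m},\,bq^{-2m}}.
\end{equation}

\begin{Lemma}\label{lem:ind}
For an $\cL$-module $V$, the inclusion $V_{a,b}=\F_{a,b}\otimes V\to M(a,b)\otimes V$ extends to an isomorphism of $\square_q$-modules $M(V_{a,b})\to M(a,b)\otimes V$.
\end{Lemma}
\begin{proof}
Both sides are $U^+\otimes V$ as vector spaces. For a word $u$ of weight $m$, the induced homomorphism sends $u\otimes w$ to $u\otimes k_0^mw$ plus terms of lower degree. So it is bijective.
\end{proof}

Call a $\cB$-module \emph{admissible} whenever $k_1$ is diagonalizable on it and each of $e_0,e_1$ is locally nilpotent. The next proof recovers the eigenspaces of $k_1$ from $x_1,x_3$, as in \cite[Section~5]{BT}.

\begin{Lemma}\label{lem:flag}
Let $V,V'$ denote admissible $\cB$-modules, and assume that $ab=a'b'\ne0$. Every homomorphism of odd modules $\phi\colon V'_{a',b'}\to V_{a,b}$ satisfies $a'\phi k_1=ak_1\phi$ and $\phi e_i=e_i\phi$ for $i=0,1$.
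\end{Lemma}
\begin{proof}
We claim that $v\in V_{a,b}$ satisfies $k_1v=\mu v$ if and only if, for large $r$, it is killed by both
\[
\prod_{j=0}^{r-1}(x_1-a\mu q^{2j}),\qquad \prod_{j=0}^{r-1}(x_3-b\mu^{-1}q^{2j}).
\]
If $k_1v=\mu v$, then these products send $v$ to $e_1^rv$ and $e_0^rv$, which vanish for large $r$. Conversely, assume that they kill $v$, and decompose $v$ into eigenvectors of $k_1$. Suppose that the eigenvalue $\eta$ occurs and no eigenvalue $\eta q^{-2j}$ with $j>0$ occurs. The first product multiplies the $\eta$-component of $v$ by $\prod_ja(\eta-\mu q^{2j})$, so $\eta\in\mu q^{2\N}$. Hence every eigenvalue that occurs lies in $\mu q^{2\N}$. In the same way, the second product shows that it lies in $\mu q^{-2\N}$. This proves the claim.

By the claim, $\phi$ sends the $\mu$-eigenspace of $k_1$ into the $(\mu a'/a)$-eigenspace. So $a'\phi k_1=ak_1\phi$ and $b'\phi k_0=bk_0\phi$. Subtract these equations from $\phi x_1=x_1\phi$ and $\phi x_3=x_3\phi$.
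\end{proof}

\section{The Verma modules $\Delta(\theta)$}\label{s:verma}

For $0\ne\theta\in\F$, the Verma module $\Delta(\theta)$ is the $\cL$-module with one generator $\xi$ and relations $e_0\xi=e_1\xi=0$, $k_1\xi=\theta\xi$. By the triangular decomposition of $\cL$, it is free of rank one over $U^+$, with $A,B$ acting as $f_0,f_1$. Thus it is graded by degree and weight. It is admissible, and $k_1$ acts in weight $m$ as $\theta q^{2m}$.

The following lemma is a standard use of the quantum Casimir operator \cite[Section~6.1]{L}. We include a proof, valid in every characteristic.

\begin{Lemma}\label{lem:cas}
The module $\Delta(\theta)$ has a unique maximal submodule. Let $v$ denote a vector in a quotient of $\Delta(\theta)$, with $e_0v=e_1v=0$. If $k_1v=\theta v$, or if the quotient is irreducible, then $v\in\F\xi$.
\end{Lemma}
\begin{proof}
Let $u\mapsto u^+$ denote the homomorphism $U^+\to\cL$ that sends $A,B$ to $e_0,e_1$. Let $u\mapsto u^\flat$ denote the antihomomorphism that sends $A,B$ to $(q-q^{-1})f_0k_0$, $(q-q^{-1})f_1k_1$. Choose homogeneous dual bases $\{u_j\},\{u^j\}$ of $U^+$, and put $\Omega=\sum_ju_j^\flat(u^j)^+$. On each vector of $\Delta(\theta)$ the sum is finite. The map $\Omega$ preserves every submodule and commutes with $k_0,k_1$. The relations of $\cL$ give
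\[
u^+f_0-f_0u^+=\frac{(A^*_ru)^+k_0-k_0^{-1}(A^*_\ell u)^+}{q-q^{-1}}.
\]
By this and \eqref{eq:form},
\[
\Omega f_0=\sum_ju_j^\flat f_0(u^j)^++\sum_j\frac{(u_jA)^\flat(u^j)^+k_0}{q-q^{-1}}-\sum_j\frac{(Au_j)^\flat k_0^{-1}(u^j)^+}{q-q^{-1}}.
\]
The first and third sums cancel, so $\Omega f_0=f_0k_0^2\Omega$. By symmetry $\Omega f_1=f_1k_1^2\Omega$. Since $\Omega\xi=\xi$, it follows that $\Omega$ acts in degree $n$ and weight $m$ as $\theta^{-2m}q^{2n-2m^2}$.

The eigenvalues of $k_1$ and $\Omega$ thus determine $m$ and $n$, so every submodule is graded. Hence the sum of the proper submodules is proper. Now consider $v$. We have $\Omega v=v$, so $k_1v=\theta v$ places $v$ in degree $0$. If the quotient is irreducible, then each homogeneous component of $v$ of positive degree generates a proper submodule, and is therefore zero.
\end{proof}

For $0\ne\gamma\in\F$, let $\F_\gamma$ denote the one-dimensional $\square_q$-module on which $x_1=x_3=\gamma$ and $x_0=x_2=\gamma^{-1}$.

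\begin{Proposition}\label{prop:verma}
We have $M(\gamma\theta,\gamma\theta^{-1})\cong\F_\gamma\otimes\Delta(\theta)$, with $1$ corresponding to $\xi$. The $\square_q$-submodules of this module are exactly the $\cL$-submodules of $\Delta(\theta)$.
\end{Proposition}
\begin{proof}
By \eqref{eq:tens} there is a homomorphism that sends $1\mapsto\xi$. It sends a word in $A,B$ to a nonzero multiple of the same word in $f_0,f_1$ applied to $\xi$, plus terms of lower degree. So it maps the part of degree at most $n$ onto the part of degree at most $n$. These have equal dimension, so the map is bijective.

By \eqref{eq:tens} an $\cL$-submodule is a $\square_q$-submodule. Conversely, let $P$ denote a $\square_q$-submodule, and let $P_0$ denote the span of the eigenvectors of $k_1$ that lie in $P$. By \eqref{eq:tens}, $P_0$ is an $\cL$-submodule. Suppose that $P\ne P_0$. By Lemma~\ref{lem:factors}, $P/P_0$ contains a copy of some $\F_{a',b'}$ with $a'b'=\gamma^2$. Apply Lemma~\ref{lem:flag}, with $V'$ the trivial module and $V=\Delta(\theta)/P_0$. It shows that this copy is spanned by an eigenvector of $k_1$. That vector lifts to an eigenvector of $k_1$ in $P\setminus P_0$, a contradiction.
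\end{proof}

\section{The odd submodules of a tensor product}\label{s:tensor}

The following result lets us pass from $M(a,b)$ to $M(a,b)\otimes V$.

\begin{Proposition}\label{prop:key}
Assume that $b=0$ or $ab\ne0$, and put $(a',b')=(aq^{2m},bq^{-2m})$ for some $m\in\Z$. Let $N$ denote a quotient of the $\square_q$-module $M(a,b)$, and let $V$ denote a finite-dimensional irreducible $\cL$-module. Then every homomorphism of odd modules $\Phi\colon V_{a',b'}\to N\otimes V$ has the form $w\mapsto v\otimes w$, where $v\in N$ satisfies $x_1v=a'v$ and $x_3v=b'v$.
\end{Proposition}
\begin{proof}
Give $V^*$ the $\cL$-module structure for which the evaluation map $\ev\colon V\otimes V^*\to\F$ is a homomorphism to the trivial module. Put $H=V\otimes V^*$. On $H$ the map $k_1$ is diagonalizable with eigenvalues in $q^{2\Z}$, and $H$ is admissible. We have a homomorphism of odd modules
\[
\phi=(1\otimes\ev)(\Phi\otimes1)\colon\ H_{a',b'}\to N.
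\]

\emph{Step 1. There is a $\cB$-submodule $H'\subseteq\ker\phi$ such that $e_0$ vanishes on every composition factor of the $\cB$-module $H/H'$.}

First assume that $ab\ne0$, and write $a=\gamma\theta$, $b=\gamma\theta^{-1}$. By Proposition~\ref{prop:verma}, $N$ is the tensor product of $\F_\gamma$ and a quotient of $\Delta(\theta)$. By Lemma~\ref{lem:flag}, $H'=\ker\phi$ is a $\cB$-submodule and $\phi$ commutes with $e_0,e_1$. Since $e_0,e_1$ lower the degree in $\Delta(\theta)$, all sufficiently long words in $e_0,e_1$ vanish on $H/H'$. So for a composition factor $C$ the submodule $e_0C+e_1C$ is proper, and hence zero.

Next assume that $b=0$. Let $I$ denote the two-sided ideal of $\odd$ generated by $x_3$. By Lemma~\ref{lem:factors}, $I$ kills every composition factor of $\phi(H)$. So $H'=I^rH$ lies in $\ker\phi$ for some $r$. On $H$ we have $x_1=a'k_1+e_1$ and $x_3=e_0$. For a subspace $P$ invariant under $k_1$, the subspace $P+x_1P+x_3P$ equals $P+e_1P+e_0P$ and is again invariant under $k_1$. Hence $\odd P=\cB P$. By induction on $i$, each $I^iH$ is a $\cB$-submodule and $I^{i+1}H=\cB e_0I^iH$. Thus $e_0$ vanishes on $I^iH/I^{i+1}H$, as required.

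\emph{Step 2. On $H/H'$ we have $k_0=k_1=1$ and $e_0=e_1=0$.}

By Lemma~\ref{lem:BT}(i), a composition series of the $\cL$-module $H$ is also one for $\cB$. So each composition factor $C$ of $H/H'$ is the restriction of an $\cL$-module. Since $e_0=0$ on $C$, the relation for $[e_0,f_0]$ gives $k_0=k_0^{-1}$ on $C$. The eigenvalues lie in $q^{2\Z}$, so they all equal $1$. As $k_1$ is diagonalizable, $k_0=k_1=1$ on $H/H'$. Now $k_ie_i=q^2e_ik_i$ forces $e_i=0$.

\emph{Step 3.} Pick a linear functional $\lambda$ on $N$, and consider the map $T=(\lambda\otimes1)\Phi$ on $V$. By Step~2, $\lambda\phi=\ev\circ(T\otimes1)$ is a homomorphism from the $\cB$-module $H$ to the trivial module. So is $\ev$. Comparing the two, we obtain
\[
\ev\circ\big([T,k_i]\otimes k_i\big)=0,\qquad \ev\circ\big([T,e_i]\otimes k_i\big)=0.
\]
Thus $T$ commutes with $\cB$. By Lemma~\ref{lem:BT}(i) and Schur's lemma, $T$ is a scalar. This holds for every $\lambda$, so there exists $v\in N$ with $\Phi(w)=v\otimes w$ for all $w$. The equations $x_1v=a'v$ and $x_3v=b'v$ now follow from \eqref{eq:tens}.
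\end{proof}

\section{Factorable modules}\label{s:factor}

In this section and the next, $W$ denotes a finite-dimensional irreducible odd module.

\begin{Definition}
We call $W$ \emph{factorable} whenever $W\cong V_{a,b}$, where $V$ is a finite-dimensional irreducible $\cL$-module and either $b=0$ or $ab\ne0$.
\end{Definition}

\begin{Lemma}\label{lem:index}
A factorable module $V_{a,b}$ is resonant with index $j$ if and only if $a=q^{2j}b\ne0$.
\end{Lemma}
\begin{proof}
By triangularity, $x_1$ and $x_3$ have the characteristic polynomials of $ak_1$ and $bk_0$, and the second is also that of $bk_1$. So the condition is sufficient. Conversely, assume resonance with index $j$. Then $ab\ne0$. The scalar $a/(q^{2j}b)$ is a ratio of eigenvalues of $k_1$, so it lies in $q^{2\Z}$. Comparing determinants, it is a root of unity. So it equals $1$.
\end{proof}

\begin{Lemma}\label{lem:k}
Assume that $b=0$ or $ab\ne0$. Let $k$ denote an invertible linear map on $W$, and put $e_1=x_1-ak$, $e_0=x_3-bk^{-1}$. If $ke_1=q^2e_1k$ and $ke_0=q^{-2}e_0k$, then $W$ is factorable.
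\end{Lemma}
\begin{proof}
The identity \eqref{eq:serre}, with scalars in the first tensor factor, gives $S(e_1,e_0)=S(x_1,x_3)=0$ and $S(e_0,e_1)=S(x_3,x_1)=0$. So $W$ is an irreducible $\cB$-module with $k_1=k$. Apply Lemma~\ref{lem:BT}(ii), and rescale $a,b$ accordingly.
\end{proof}

In characteristic $0$ the next lemma is contained in \cite[Theorem~1.6]{IT2}. The proof uses the split decomposition from \cite{ITT}.

\begin{Lemma}\label{lem:split}
If $x_1,x_3$ are invertible on $W$, then $W$ is factorable.
\end{Lemma}
\begin{proof}
If $x_1v=\mu v$, then $0=S(x_1,x_3)v=(x_1-q^2\mu)(x_1-\mu)(x_1-q^{-2}\mu)x_3v$. So $x_3$ maps the $\mu$-eigenspace of $x_1$ into the sum of the eigenspaces for $q^2\mu,\mu,q^{-2}\mu$. By irreducibility, $x_1$ is diagonalizable with eigenvalues in one coset $aq^{2\Z}$. The same holds for $x_3$, with a coset $bq^{2\Z}$. For $i\in\Z$ put
\[
P_i=\sum_{j\ge i}\ker(x_1-aq^{2j}),\qquad P'_i=\sum_{j\le i}\ker(x_3-bq^{-2j}).
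\]
There is a least integer $d$ such that $P_i\cap P'_{i+d}\ne0$ for some $i$. Replacing $b$ by $bq^{-2d}$, we may assume that $d=0$. The subspaces $W_i=P_i\cap P'_i$ satisfy
\[
(x_1-aq^{2i})W_i\subseteq W_{i+1},\qquad (x_3-bq^{-2i})W_i\subseteq W_{i-1}.
\]
So their sum is $W$. The sum is direct, because $P_i\cap P'_{i-1}=0$. Let $k$ act on $W_i$ as $q^{2i}$, and apply Lemma~\ref{lem:k}.
\end{proof}

\begin{Lemma}[{compare \cite[Proposition~5.2]{Y2}}]\label{lem:weyl}
Let $x,y$ denote linear maps on $W$ with $xy-pyx=c$, where $p=q^{\pm2}$ and $0\ne c\in\F$. Then $x$ and $y$ are invertible.
\end{Lemma}
\begin{proof}
If $xv=0$ and $v\ne0$, then $xy^jv=c(1+p+\cdots+p^{j-1})y^{j-1}v$ for $j\ge1$. The coefficients are nonzero, so $v,yv,y^2v,\ldots$ are linearly independent. This is impossible. For $y$, use $yx-p^{-1}xy=-c/p$.
\end{proof}

\begin{Proposition}\label{prop:factor}
Assume that $M(W)$ has an irreducible odd submodule $W'\ne W$. Then $W$ is factorable, after exchanging $x_1,x_3$ if necessary.
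\end{Proposition}
\begin{proof}
By Lemma~\ref{lem:factors}, $W'$ is finite-dimensional. The inclusion $\Phi\colon W'\to M(W)$ has degree $n\ge1$. For a word $u$ of degree $n$ and weight $j$, Lemma~\ref{lem:coef} shows that $\Phi_u$ is zero or an isomorphism $W'\to W^{(j)}$.

First assume that two words $u,u'$ of degree $n$, with weights $j\ne j'$, give isomorphisms. Put $g=\Phi_u\Phi_{u'}^{-1}$ and $d=j-j'$. Then $gx_1=q^{2d}x_1g$ and $gx_3=q^{-2d}x_3g$ on $W$. Pick an eigenvalue $\mu$ of $g$, and put $W_i=\ker(g-\mu q^{2di})$. We have $x_1W_i\subseteq W_{i+1}$ and $x_3W_i\subseteq W_{i-1}$, so $W$ is the direct sum of the $W_i$. Let $k$ act on $W_i$ as $q^{2i}$, and apply Lemma~\ref{lem:k} with $a=b=0$.

Now assume that all the words of degree $n$ that give isomorphisms have the same weight $m$. Identify $W'$ with $W^{(m)}$. By Schur's lemma, $\Phi_u$ is then a scalar whenever $u$ has degree $n$. Exchanging $x_1,x_3$ if necessary, we find a word $u$ of degree $n-1$ with $\Phi_{Au}\ne0$. The weight of $u$ is $m-1$, so $\Phi_{uB}=\Phi_{Bu}=0$. The equations \eqref{eq:c1}, \eqref{eq:c3} become
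\[
q^{2m}\Phi_ux_1-q^{2m-2}x_1\Phi_u=Q\Phi_{Au},\qquad
q^{-2m}\Phi_ux_3-q^{2-2m}x_3\Phi_u=-Qq^{-2m}\Phi_{uA}
\]
on $W$. Hence a scalar multiple $y$ of $\Phi_u$ satisfies
\[
x_1y-q^2yx_1=1-q^2,\qquad x_3y-q^{-2}yx_3=c
\]
for some $c\in\F$. By Lemma~\ref{lem:weyl}, $x_1$ and $y$ are invertible. If $c\ne0$ then so is $x_3$, and Lemma~\ref{lem:split} applies. If $c=0$, put $k=y^{-1}$. The two equations become $k(x_1-k)=q^2(x_1-k)k$ and $kx_3=q^{-2}x_3k$. So Lemma~\ref{lem:k} applies with $a=1$, $b=0$.
\end{proof}

\section{The classification}\label{s:class}

\begin{Proposition}\label{prop:nonres}
If $W$ is not resonant, then every nonzero odd submodule of $M(W)$ contains $W$. In particular, $M(W)$ is irreducible.
\end{Proposition}
\begin{proof}
By Lemma~\ref{lem:factors} it suffices to rule out an irreducible odd submodule $W'\ne W$. Suppose that one exists. By Proposition~\ref{prop:factor} we may assume that $W=V_{a,b}$ is factorable. By Lemma~\ref{lem:index}, $b=0$ or $a/b\notin q^{2\Z}$. Identify $M(W)$ with $M(a,b)\otimes V$ by Lemma~\ref{lem:ind}. By Lemma~\ref{lem:factors} and \eqref{eq:twist}, Proposition~\ref{prop:key} applies to $W'$. So $W'=v\otimes V$ for a common eigenvector $v$ of $x_1,x_3$ in $M(a,b)$. By Proposition~\ref{prop:one}, $v$ is a scalar. Thus $W'=W$, a contradiction.
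\end{proof}

Now assume that $W$ is resonant with index $j$. By Lemmas~\ref{lem:index} and~\ref{lem:split} we may write $W=V_{a,b}$ with $a=\gamma q^j$, $b=\gamma q^{-j}$ and $\gamma\ne0$. Let $\Delta$ denote $\Delta(q^j)$, viewed also as the $\square_q$-module $\F_\gamma\otimes\Delta(q^j)$. By Lemma~\ref{lem:ind} and Proposition~\ref{prop:verma},
\[
M(W)=\Delta\otimes V,\qquad W=\xi\otimes V.
\]

\begin{Proposition}\label{prop:res}
With this notation, the following hold.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] The submodules of $M(W)$ are the subspaces $P\otimes V$, where $P$ is an $\cL$-submodule of $\Delta$.
\item[\rm(ii)] A homomorphism between two nonzero quotients of $M(W)$ acts on $W$ as a scalar.
\item[\rm(iii)] $M(W)$ is reducible.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) Each such subspace is a submodule. Conversely, let $R$ denote a submodule, and put $P=\{v\in\Delta\mid v\otimes V\subseteq R\}$. By \eqref{eq:tens} and since $k_0,k_1$ are invertible, $P$ is a $\square_q$-submodule. By Proposition~\ref{prop:verma} it is an $\cL$-submodule. Suppose that $R\ne P\otimes V$. By Lemma~\ref{lem:factors}, the image of $R$ in $(\Delta/P)\otimes V$ contains a copy of some $W^{(m)}$. By \eqref{eq:twist} and Proposition~\ref{prop:key}, this copy is $v\otimes V$ for a nonzero $v\in\Delta/P$. This contradicts the definition of $P$.

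(ii) By (i) and Proposition~\ref{prop:key}, the homomorphism sends $\xi\otimes w\mapsto v\otimes w$, where $v$ lies in a quotient of $\Delta$ and $x_1v=av$, $x_3v=bv$. By Lemma~\ref{lem:flag}, $e_0v=e_1v=0$ and $k_1v=q^jv$. By Lemma~\ref{lem:cas}, $v\in\F\xi$.

(iii) Consider the vector $f_1^{j+1}\xi$ if $j\ge0$, and $f_0^{1-j}\xi$ if $j<0$. It is nonzero and killed by $e_0,e_1$. So it generates a nonzero proper submodule of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
The lattices are isomorphic by Proposition~\ref{prop:res}(i). By Proposition~\ref{prop:res}(ii), an isomorphism $M(W)/R\to M(W)/R'$ between nonzero quotients is induced by a nonzero scalar map on $M(W)$. Hence $R=R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If $W$ is not resonant, then by Proposition~\ref{prop:nonres} we have $L(W)=M(W)$, and $W$ is its only irreducible odd submodule.

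Assume that $W$ is resonant with index $j$. By Lemma~\ref{lem:cas}, $\Delta$ has a unique irreducible quotient $N$. By Proposition~\ref{prop:res}(i), $L(W)=N\otimes V$ is the unique irreducible quotient of $M(W)$. By Lemma~\ref{lem:factors}, \eqref{eq:twist} and Proposition~\ref{prop:key}, an irreducible odd submodule of $L(W)$ has the form $v\otimes V$, where $x_1v=aq^{2m}v$ and $x_3v=bq^{-2m}v$ for some $m$. By Lemma~\ref{lem:flag}, $e_0v=e_1v=0$. By Lemma~\ref{lem:cas}, $v\in\F\xi$, so the submodule is $W$.

If $j=0$ then $N$ is the trivial module, so $L(W)=W$. If $j\ne0$, choose $i$ such that $k_i\xi=q^{-|j|}\xi$. Then $e_i^rf_i^r\xi$ is a nonzero multiple of $\xi$ for all $r\in\N$. So the vectors $f_i^r\xi$ are nonzero in $N$, and $N$ is infinite-dimensional.

Finally, a module in the set (ii) contains a finite-dimensional irreducible odd submodule $W$. It is therefore a quotient of $M(W)$, and so isomorphic to $L(W)$. Since $W$ is the only irreducible odd submodule of $L(W)$, the map $W\mapsto L(W)$ is a bijection on isomorphism classes.
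\end{proof}

\section{Arbitrary fields and roots of unity}\label{s:field}

In this section $\F$ is any field, and we assume only that $q\ne0$ and $q^2\ne1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The module $M(W)$ is finitely generated, so it has an irreducible quotient. Hence (i) and (ii) are equivalent.

Assume that $q^{2r}=1$ for some $r\ge1$. The $q$-Weyl relations give
\[
x_1x_0^r=q^{2r}x_0^rx_1+(1-q^{2r})x_0^{r-1}=x_0^rx_1,
\]
and likewise $x_3x_0^r=x_0^rx_3$. So $U^+A^r\otimes W$ is a nonzero proper submodule of $M(W)$.

Now assume that $q$ is not a root of unity. Extend scalars to an algebraic closure $\overline\F$. The resulting odd module $\overline W$ is irreducible, and it is resonant if and only if $W$ is. Moreover $M(\overline W)=\overline\F\otimes M(W)$. If $W$ is not resonant, then $M(\overline W)$ is irreducible by Proposition~\ref{prop:nonres}, and hence so is $M(W)$. If $W$ is resonant, then by Proposition~\ref{prop:res} the module $M(\overline W)$ is reducible and has only scalar endomorphisms. So $M(W)$ has only scalar endomorphisms. By the density theorem, an irreducible module with this property stays irreducible under extension of scalars. Therefore $M(W)$ is reducible.
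\end{proof}

Next let $W$ denote any finite-dimensional irreducible odd module. Choose a maximal subfield $\mathbb K$ of its division algebra of endomorphisms. Then $\mathbb K$ is its own centralizer in that algebra, so $W$ is absolutely irreducible over $\mathbb K$. The vector space $M(W)$ is the same whether it is formed over $\F$ or over $\mathbb K$.

\begin{Proposition}\label{prop:field}
The module $M(W)$ is irreducible over $\F$ if and only if it is irreducible over $\mathbb K$. Thus Theorem~\ref{thm:main} holds for $W$, with the characteristic polynomials taken over $\mathbb K$.
\end{Proposition}
\begin{proof}
One direction is clear. Assume that $M(W)$ is irreducible over $\mathbb K$. By Theorem~\ref{thm:main}, $q$ is not a root of unity and $W$ is not resonant over $\mathbb K$. By Proposition~\ref{prop:nonres} and extension of scalars, every nonzero odd $\mathbb K$-submodule contains $W$. Let $W'$ denote an irreducible odd $\F$-submodule; it suffices to show that $W'=W$. The module $\mathbb KW'$ is a sum of copies of $W'$ and contains $W$. So $W'$ is the image of an $\F$-linear homomorphism of odd modules $\Phi\colon W\to M(W)$. Let $n$ denote its degree. We must show that $n=0$.

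Such homomorphisms form a finite-dimensional space, because $\Phi\mapsto\Phi_1$ is injective. Indeed, if $\Phi\ne0$ and $\Phi_1=0$, then by \eqref{eq:act} the lowest component of $\Phi$ would contradict \eqref{eq:nil}. So their degrees are bounded.

Write $\Phi(w)=\sum_gg\otimes T_gw$, where $g$ runs over the ordered monomials in the root vectors. Compare these monomials by degree, then by size, and then lexicographically by exponents. Let $g$ be the largest with $T_g\ne0$, and let $m$ denote its weight. Then $T_g$ is a linear combination of maps $\Phi_u$ with $u$ of degree $n$ and weight $m$. So $T_g$ is a homomorphism $W\to W^{(m)}$, and hence invertible. Extend $\Phi$ to an endomorphism of $M(W)$. By \eqref{eq:perm}, in the restriction of $\Phi^r$ to $W$, the monomial with $r$ times the exponents of $g$ has as coefficient a nonzero multiple of $T_g^r$. So this restriction has degree $rn$ for all $r\ge1$. Therefore $n=0$.
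\end{proof}

\begin{Note}
We do not have a criterion for infinite-dimensional $W$, and Theorem~\ref{thm:main} does not carry over to that case. Assume that $q$ is not a root of unity, and let $W$ have a basis $\{w_n\}_{n\in\N}$. With $w_{-1}=0$, define
\[
x_1w_n=(1-q^{-2n})w_{n-1},\qquad x_3w_n=w_{n+1},\qquad yw_n=(1-q^{2n})w_{n-1}-q^{2n+2}w_{n+1}.
\]
Then $x_1x_3-q^{-2}x_3x_1$ is a scalar, so $W$ is an odd module. It is absolutely irreducible, and neither $x_1$ nor $x_3$ is invertible on it. We have $x_1y-q^2yx_1=1-q^2$ and $x_3y-q^{-2}yx_3=1-q^{-2}$. Hence the vectors $A\otimes w-1\otimes yw$ form an odd submodule of $M(W)$. The $\square_q$-submodule they generate lies in the kernel of the map $U^+\otimes W\to W$ obtained by letting $A,B$ act as $y,0$. So $M(W)$ is reducible.
\end{Note}

\end{document}
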